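\documentclass{article}
\usepackage{amsmath,amssymb}
\title{\bf On a problem of Shemetkov on the $p$-length of an arbitrary finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Problem 3.60 of the Kourovka Notebook, posed by L.A. Shemetkov in 1969, asks how the $p$-length of a finite group $G$, not necessarily $p$-solvable, is related to the derived length $d$, the class $c$ and the exponent $p^e$ of a Sylow $p$-subgroup. We measure length by $\ell(G)$, the least number of factors of order divisible by $p$ in a normal series whose factors are $p'$-groups or quasinilpotent groups. For $p$-solvable groups this is the usual $p$-length.

\medskip
We prove that $\ell(G)\le d$ for every finite group $G$ and every prime $p$. This removes the hypothesis of $p$-solvability from theorems of Hall--Higman and Bryukhanova, and is best possible.

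\medskip
We also bound $\ell(G)$ by the sum of the non-$p$-solvable length of $G$ and the largest $p$-length of a $p$-solvable subgroup. It follows that $\ell(G)\le 2e$ unless $p$ is a Fermat prime, in which case $\ell(G)\le 3e$.
\end{abstract}

\section{Introduction}

All groups are finite, and $p$ is a fixed prime. Hall and Higman [9] (for odd $p$) and Bryukhanova [2] (for $p=2$) proved that the $p$-length of a $p$-solvable group is at most the derived length $d$ of a Sylow $p$-subgroup. J. Li [12] has recently extended this to $\pi$-solvable groups. Shemetkov [14] defined a $p$-length for arbitrary groups, and asked in [10, Problem 3.60] for its relations with the invariants of a Sylow $p$-subgroup. Some estimates appear in [13]. Khukhro and Shumyatsky [11] bounded the number of non-$p$-solvable layers linearly in $d$. Applying the $p$-solvable theorem between these layers gives a quadratic bound for the total number of layers, and we know of no better one in the literature.

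\medskip
We show that the bound $d$ holds for all groups, provided that a quasinilpotent layer is counted once (Theorem A). This cannot be done by passing to $p$-solvable subgroups: for $p\ge5$, the group ${\rm Qd}(p)=p^2{:}{\rm SL}_2(p)$ has two layers, but its $p$-solvable subgroups have $p$-length at most $1$. Theorem B controls this loss, and gives bounds in terms of the exponent and class. There are several conventions for counting layers. We have not had access to the texts of [13] and [14], and do not claim that our invariant coincides with the one used there. Corollary C covers any convention which counts $p$-factors, semisimple factors, or both.

\medskip
For Abelian layers, our argument follows [9] when $p$ is odd. When $p=2$ it uses devices found in [12, Section 2], namely versions of Lemmas 2, 3 and 5 and the passage to an elementary Abelian normal subgroup in Lemma 6. The new ingredients are the inductive statement about modules in Theorem A and the treatment of non-Abelian layers, which uses the classification of the finite simple groups.

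\section{Notation, Background, and Preliminary Lemmas}

Define $F_p^*(G)$ by $F_p^*(G)/O_{p'}(G)=F^*(G/O_{p'}(G))$. Then $\ell(G)=0$ if $G$ is a $p'$-group, and $\ell(G)=1+\ell(G/F_p^*(G))$ otherwise. For a chief factor $U$ of $G$, let $I(U)$ be the group of elements inducing inner automorphisms on $U$.

\medskip
\noindent{\bf Lemma 1:} \emph{If $p$ divides $|G|$, then $\ell(G)=1+\max\ell(G/I(U))$, where $U$ runs over the factors of order divisible by $p$ in any chief series. The maximum is attained at a factor between $O_{p'}(G)$ and $O_{p',p}(G)$, or at a non-Abelian factor between $O_{p',p}(G)$ and $F_p^*(G)$.}

\medskip
\noindent{\bf Proof:} Each $I(U)$ contains $F_p^*(G)$ and depends only on the $G$-isomorphism type of $U$. Since $F^*(G/O_{p'}(G))$ contains its centralizer, the intersection of the $I(U)$ over the factors named in the last sentence is $F_p^*(G)$. The result follows, as the groups with $\ell\le k$ form a formation.

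\medskip
Modules are non-zero, of finite dimension over an algebraically closed field of characteristic $p$, unless stated otherwise. If a $p$-group $P$ acts on a group or module $V$, put
$$V_{[k]}=V_{[k]}(P)=[V,P,P',\dots,P^{(k-1)}],\qquad V_{[0]}=V.$$
If $T\lhd P$, then $T_{[k]}\le P^{(k)}$. For a module $V$ we have $(VP)^{(k)}=V_{[k]}P^{(k)}$, so $[V,P^{(k)}]\le V_{[k]}$. Hence $V_{[k+1]}=0$ implies that $P^{(k)}$ is \emph{quadratic}, that is, $[V,P^{(k)},P^{(k)}]=0$. A faithful quadratic group is elementary Abelian. Recall also that if $X/N$ is a $p$-group, an irreducible $X$-module which is homogeneous for $N$ is irreducible for $N$.

\medskip
\noindent{\bf Lemma 2:} \emph{Let a $p$-group $P$ act on a direct product $T=\prod T_\omega$, permuting the factors. Let $\Delta_k$ be the orbit of $\omega$ under $P^{(k)}$. If $k=0$ or $P^{(k-1)}$ moves $\omega$, then $T_{[k]}$ projects onto $\prod_{\delta\in\Delta_k}T_\delta$.}

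\medskip
\noindent{\bf Proof:} We use induction on $k$, the case $k=0$ being clear. As $P^{(k-1)}$ is a $p$-group and $|\Delta_{k-1}|>1$, some $g\in P^{(k-1)}$ moves $\Delta_k$ off itself. Choose $x\in T_{[k-1]}$ with prescribed components on $\Delta_k$ and trivial components on the rest of $\Delta_{k-1}$. Then $[x,g]$ agrees with $x^{-1}$ on $\Delta_k$.

\medskip
Applying this to homogeneous components gives the next lemma at once.

\medskip
\noindent{\bf Lemma 3:} \emph{Let a $p$-group $P$ normalize $N$, and let $V$ be an $NP$-module which is completely reducible for $N$, with homogeneous components $V_\theta$. Suppose that $V_{[k+1]}=0$, where $k\ge1$. Then $P^{(k)}$ fixes every $\theta$. If $m$ is least such that $P^{(m)}$ fixes $\theta$, then $(V_\theta)_{[k+1-m]}(P^{(m)})=0$. In particular, $m<k$ if $P^{(k)}$ is non-trivial on $V_\theta$.}

\medskip
We shall meet the following situation several times.

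\medskip
\noindent$(*)$ \emph{A group $E$ acts on a $q$-group $Q$, where $q\ne p$, with $Q=[Q,E]$ and $[\Phi(Q),E]=1$, and it fixes a non-trivial irreducible representation $\theta$ of $Q$.}

\medskip
\noindent Here $\Phi(Q)\le Z(Q)$ by the three subgroups lemma. Put $Q_\theta=Q/\ker\theta$ and $W=W_\theta=Q_\theta/Z(Q_\theta)$. The stabilizer of $\theta$ centralizes $Z(Q_\theta)$, which acts by scalars. So $W=[W,E]$ is a non-zero symplectic space over $\mathbb F_q$, and $\theta$ has degree $|W|^{1/2}$. A $p$-element which fixes $\theta$ and centralizes $W$ centralizes $Q_\theta$. An orthogonal decomposition of $W$ expresses $Q_\theta$ as a central product and $\theta$ as a tensor product.

\medskip
\noindent{\bf Lemma 4:} \emph{Let $p$ be odd, $P$ be a $p$-subgroup of $G$, and $V$ be a faithful $G$-module with $V_{[k+1]}=0$, where $k\ge1$. Then $A=P^{(k)}$ centralizes $O_{p'}(G)$.}

\medskip
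\noindent{\bf Proof:} Otherwise, choose a minimal $P$-invariant $q$-subgroup $Q$ of $O_{p'}(G)$ which $A$ does not centralize, and a non-trivial constituent $\theta$ of $V|_Q$. By Lemma 3, $(*)$ holds with $E=A$, and $P^{(k-1)}$ fixes $\theta$.

Let $a\in A$ be non-trivial on $W$, and put $n^2=|[W,a]|$. Let $Q_1$ be the preimage of $[W,a]$ in $Q_\theta$, and $M$ be an irreducible $Q_1\langle a\rangle$-submodule of $V_\theta$. Then $\dim M=n$, and a transversal to $Z(Q_\theta)$ in $Q_1$ is a basis of ${\rm End}(M)$. The element $a$ has order $p$ and permutes the corresponding lines, fixing only one. So its centralizer in ${\rm End}(M)$ has dimension $1+(n^2-1)/p$. This dimension is at least $n^2/2$, since $a$ is quadratic. Hence $n=2$.

If $W$ were reducible for $A$, some $a$ would be non-trivial on two complementary summands, giving $|[W,a]|\ge16$. So $W$ is irreducible, and $|W|=4$. Now $P^{(k-1)}$ induces a subgroup of odd order of ${\rm GL}_2(2)$, so its derived group $A$ centralizes $W$. This is a contradiction.

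\medskip
\noindent{\bf Lemma 5:} \emph{Let $p=2$ and assume $(*)$. Let $Y$ be a $2$-group which fixes $\theta$ and induces an elementary Abelian group on $W$. Let $\Omega$ be the set of non-trivial characters $Y\to\{\pm1\}$ occurring in $W$, and $M$ be a $QY$-module with $M|_Q\cong\theta$. Then there are commuting involutions $t_\chi\in{\rm GL}(M)$, for $\chi\in\Omega$, with these properties.}

\emph{(i) Each $y\in Y$ acts as the product of the $t_\chi$ with $\chi(y)=-1$. An overgroup acting on $M$ and normalizing $Q$ and $Y$ permutes the $t_\chi$ as it permutes $\Omega$.}

\emph{(ii) Put $\Theta=\langle t_\chi:\chi\in\Omega\rangle$. For each $\Sigma\subseteq\Omega$, some $\Theta$-summand of $M$ is the regular module of $\Theta/\langle t_\chi:\chi\in\Sigma\rangle$.}

\emph{In particular, if $Y$ is quadratic on $M$, then it induces a group of order at most $2$ on $W$.}

\medskip
\noindent{\bf Proof:} The eigenspaces of $Y$ on $W$ are mutually orthogonal. Let $Q_\chi$ be the preimage of the $\chi$-eigenspace, and $M_\chi$ be the corresponding tensor factor of $M$. Then $Y$ induces a group of order $2$ on $Q_\chi$. In characteristic $2$, its generator is induced by a unique involution $t_\chi$ in the algebra spanned by $Q_\chi$. The two operators in (i) induce the same automorphism of $Q_\theta$ and have $2$-power order, so they are equal. The rest of (i) follows from uniqueness.

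As $\dim M_\chi$ is odd and $t_\chi\ne1$, the $\langle t_\chi\rangle$-module $M_\chi$ has both a trivial and a regular summand. This gives (ii). Finally, take $\Sigma=\emptyset$ and note that a four-group is not quadratic on a free module.

\medskip
From now on, $P$ denotes a Sylow $p$-subgroup of $G$.

\medskip
\noindent{\bf Lemma 6:} \emph{Let $O_p(G)=1$, let $V$ be a faithful $G$-module, and let $U$ be a chief factor between $O_{p'}(G)$ and $O_{p',p}(G)$. If $U_{[k]}\ne1$, then $V_{[k+1]}\ne0$.}

\medskip
\noindent{\bf Proof:} This is clear for $k=0$, so suppose that $k\ge1$ and $V_{[k+1]}=0$. Put $A=P^{(k)}$, $N=O_{p'}(G)$ and $T=P\cap O_{p',p}(G)$. Then $C_T(N)=1$ and $1\ne T_{[k]}\le A$, so $p=2$ by Lemma 4.

By the Frattini argument, we may regard $U$ as a chief factor $T_1/T_0$ of $N_G(T)$ inside $T$. Choose $E\le T_1$ minimal subject to $E\lhd N_G(T)$ and $E\not\le T_0$, and put $E_0=E\cap T_0$. Then $E_{[k]}\not\le E_0$. Choose a $P$-invariant Sylow subgroup $Q_0$ of $N$ which $E$ does not centralize, and put $X=N_G(T)\cap N_G(Q_0)$. By coprime action, $N_G(T)=C_N(T)X$. So every proper $X$-invariant subgroup of $E$ lies in $E_0$.

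Let $Q$ be a minimal $X$-invariant subgroup of $Q_0$ not centralized by $E$. Then $C_E(Q)\le E_0$. By Lemma 3, $A$ fixes every constituent of $V|_Q$. The elements of $E$ with this property form an $X$-invariant subgroup containing $E_{[k]}$, which must be $E$. Thus $(*)$ holds for every non-trivial constituent $\theta$.

The group $D=A\cap E$ is quadratic, so it induces a group of order at most $2$ on each $W_\theta$, by Lemma 5. Hence $[D,E]$ centralizes each $Q_\theta$, and so centralizes $Q$. The preimage in $E$ of $\Omega_1(Z(E/C_E(Q)))$ therefore contains $D$, and must be $E$. Thus $E/C_E(Q)$ is elementary Abelian.

Choose $z=[x,b]\notin E_0$ with $x\in E_{[k-1]}$ and $b\in P^{(k-1)}$. Then $z\in D$, and $z$ is non-trivial on some $W_\theta$. Let $m<k$ be as in Lemma 3, put $H=P^{(m)}$, and let $M$ be an irreducible $QEH$-submodule of $V_\theta$. Then $z$ centralizes $M_{[k-m]}(H)$. Apply Lemma 5 with $Y=E$, and choose $\chi\in\Omega$ with $\chi(z)=-1$. Since $\chi(x^b)\ne\chi(x)$, the element $b$ moves $\chi$. Also $b$ centralizes the image of $D$ on $W_\theta$, so $\chi^b(z)=-1$. Hence $z$ is non-trivial in $\Theta/\langle t_\chi\rangle$.

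Put $M^\psi=C_M(t_\psi)$ for $\psi\in\Omega$. Apply Lemma 2 to the action of $H$ on the external direct sum of the $M^\psi$, and then map this sum to $M$. We obtain
$$M^\chi\le C_M(z)+\sum_{\psi\ne\chi}M^\psi.$$
Project onto a $\Theta$-summand $R$ which is regular for $\Theta/\langle t_\chi\rangle$. The left side maps onto $R$. Each term on the right maps into the fixed space of a non-identity element, and hence into the radical of $R$. This contradiction proves the lemma.

\section{Non-Abelian Chief Factors}

We refer to [7] and [4] for the subgroups, automorphisms, Schur multipliers and defining characteristic representations of the non-Abelian simple groups $S$. In particular, ${\rm Out}(S)$ is supersolvable unless $S\cong{\rm P}\Omega_8^+(r)$ with $r$ odd, when it is the direct product of $S_4$ and a cyclic group. We also need two results for odd $p$.

\medskip
\noindent(Gross [8]) \emph{If $p$ divides $|S|$, an automorphism of $S$ of $p$-power order which centralizes a Sylow $p$-subgroup is inner.}

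\medskip
\noindent(Chermak [3, Theorem A]) \emph{Let $K$ be quasisimple, with a faithful irreducible module over $\mathbb F_p$ on which a subgroup $A\ne1$ is quadratic. Then $K/Z(K)$ is of Lie type in characteristic $p$, or else $|A|=3$ and $K/Z(K)$ is one of $U_n(2)$, $A_n$, $\Omega_8^+(2)$, $G_2(4)$, ${\rm Sp}_6(2)$, $J_2$, ${\rm Suz}$, ${\rm Co}_1$.}

\medskip
Suppose that $P$ acts on a direct product of non-Abelian simple groups, and let $S$ be a factor. Let $m$ be least such that $P^{(m)}$ normalizes $S$. Put $\varepsilon=2$ if $p=2$ and $S\cong{\rm P}\Omega_8^+(r)$ with $r$ odd. In all other cases, put $\varepsilon=1$ if $P^{(m)}$ induces a non-inner automorphism on $S$, and $\varepsilon=0$ if it does not. We call $m+\varepsilon$ the \emph{height} of $S$. It is constant on $P$-orbits.

\medskip
\noindent{\bf Lemma 7:} \emph{Let $G=KP$, where $K$ is a normal quasisimple subgroup of order divisible by $p$. Let $V$ be a faithful irreducible $G$-module, and $\varepsilon$ be the height of $S=K/Z(K)$. Then $V_{[\varepsilon+1]}\ne0$.}

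\medskip
\noindent{\bf Proof:} As $O_p(G)=1$, the group $Z(K)$ is a $p'$-group and $\bar G=G/Z(K)$ is almost simple. The case $\varepsilon=0$ is clear.

Suppose that $\varepsilon=2$. Then $K=S$ contains the stabilizer $r^6{:}\Omega_6^+(r)$ of a singular vector. Take a $4$-space with an orthonormal basis in the orthogonal $6$-space. Each of its isometries extends to an element of $\Omega_6^+(r)$, since the perpendicular plane has reflections of both spinor norms. So $\Omega_6^+(r)$ involves $C_2\wr S_4$, and has a $2$-subgroup $Y$ with $Y''\ne1$. Now $Y''$ moves a character of the Abelian group $r^6$ occurring in $V$. By Lemma 3, $V_{[3]}(Y)\ne0$.

Suppose for the rest of the proof that $\varepsilon=1$ and $[V,P,P']=0$. Then $P'$ is elementary Abelian.

\medskip
\emph{Let $p$ be odd.} Put $T=P\cap K$ and $A=P'\cap K$. By Gross's theorem, $1\ne[T,P]\le A$. Lemma 3 shows that $V|_K$ is homogeneous, hence irreducible. Apply Chermak's theorem. Among its exceptional groups, only $\Omega_8^+(2)$ and $U_n(2)$ with $3\mid n$ have outer automorphisms of order $3$. These involve $U_4(2)$, with Sylow $3$-subgroup $C_3\wr C_3$, so that $|A|\ge|T'|\ge9$. Hence $S$ is of Lie type in characteristic $p$.

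By [6, Theorem 3.8.3], $K$ involves ${\rm SL}_2(p)$, which excludes the Ree groups. As $T''=1$, the group $S$ is not of type $D_4$ or ${}^3D_4$. So some element of $P$ induces a field automorphism $\varphi$ of order $p$, up to an inner-diagonal automorphism. By Steinberg's theorem, $V|_K$ is uniquely a tensor product $\bigotimes_{i=0}^{f-1}V_i^{(p^i)}$ with each $V_i$ restricted, where $p^f$ is the order of the field of definition. Diagonal automorphisms fix $V|_K$, and $\varphi$ permutes the $f$ positions in cycles of length $p$. So at least $p$ of the $V_i$ are non-trivial. For odd $p$, the tensor product of two non-identity unipotent matrices is not quadratic. This contradicts $A\ne1$.

\medskip
\emph{Let $p=2$.} We make two observations.

(a) Every $2$-group involved in $G$ has elementary Abelian derived group. So $G$ involves none of ${\rm PGL}_2(7)$, ${\rm PGL}_2(9)$, $M_{10}$, $L_2(17)$, $S_8$, or $L_3(r)$, $U_3(r)$ with $r$ odd.

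(b) Let $y$ have order $4$, with $y^2$ in the derived group of a $2$-subgroup containing $y$. Then $(y-1)^3=(y-1)(y^2-1)$ annihilates $V$. So $y^2$ centralizes each $y$-invariant Abelian subgroup of odd order, since otherwise $y$ has a regular orbit on its weight spaces. It follows that $\bar G$ has no subgroup ${\rm SL}_2(r^2)\langle\varphi\rangle$ with $r$ even and $\varphi$ a field automorphism of order $2$. Indeed, such a group has an element $y$ of order $4$ acting faithfully on a cyclic subgroup of order $r^2+1$, whose preimage in $K$ is Abelian. This $y$ is conjugate to some $t\varphi$ with $t$ in a $\varphi$-invariant Sylow $2$-subgroup of ${\rm SL}_2(r^2)$, and $(t\varphi)^2=[t,\varphi]$. In particular, $\bar G$ has no subgroup $S_5$.

\medskip
If $S$ is alternating, then $\bar G$ contains $S_5$, ${\rm PGL}_2(9)$ or $M_{10}$. The sporadic groups with outer automorphisms, other than $J_2$, $J_3$ and ${\rm He}$, involve $M_{10}$. The groups $J_2$, $J_3$ and ${}^2F_4(2)'$ involve $U_3(3)$, $L_2(17)$ and $L_3(3)$ respectively. The Sylow $2$-subgroup of ${\rm He}$ is that of $L_5(2)$, of derived length $3$. So none of these groups occurs.

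Let $S$ be of Lie type in characteristic $2$, other than ${\rm Sp}_4(2)'$, $G_2(2)'$ and ${}^2F_4(2)'$. After conjugation, $\bar G$ contains an involution $\sigma$ from the standard group of field and graph automorphisms. If $S$ is untwisted or of type ${}^3D_4$, and $\sigma$ is a field automorphism, a root subgroup ${\rm SL}_2$ contradicts (b). The groups of types $D_n$, ${}^2D_n$ $(n\ge4)$, $F_4$, $E_6$ and ${}^2E_6$ involve ${\rm Sp}_6(2)$, and hence $S_8$. There remain three cases, each contrary to (a).
\begin{itemize}
\item $S=L_n(r)$, $n\ge3$, and $\bar G$ contains the inverse transpose map, possibly composed with a field automorphism. This normalizes ${\rm SL}_3(2)$, and ${\rm PGL}_2(7)$ is involved.
\item $S={\rm Sp}_4(r)$ and $\sigma$ is a graph automorphism. It induces an outer automorphism of ${\rm Sp}_4(2)$, and ${\rm PGL}_2(9)$ is involved.
\item $S=U_n(r)$ and $\sigma$ raises matrix entries to the $r$-th power. It normalizes a Sylow $2$-subgroup $T_0$ of a subgroup ${\rm SU}_3(r)$ and is non-trivial on $T_0/Z(T_0)$. So $[T_0,\sigma]$ has elements of order $4$.
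\end{itemize}

Let $S$ be of Lie type over a field of odd order $r$. The Ree groups have no outer involutions, and the other groups involve $L_3(r)$ or $U_3(r)$ unless $S$ is ${\rm PSp}_4(r)$ or $L_2(r)$. In the first case, either $r$ is a square and $S$ involves $Q_{16}$, or $\bar G={\rm SO}_5(r)$ contains $S_5$. So $S=L_2(r)$ with $r\ne5,9$, and $K=S$. If $r\equiv1\pmod 4$, then $G$ contains a dihedral group of order $8$ whose elements of order $4$ act faithfully on a subgroup of order $r$, contrary to (b). If $r\equiv7\pmod8$, then $G={\rm PGL}_2(r)$ contains $D_{16}$.

Finally, let $r\equiv3\pmod8$, so that $r\ge11$, $G={\rm PGL}_2(r)$ and $P\cong D_8$. Let $y\in P$ have order $4$, and put $z=y^2$ and $\delta=\dim[V,z]$. As $z\in P'\cap Z(P)$, the group $P$ centralizes $[V,z]$. The dihedral group $C_G(z)$ is generated by conjugates of $P$, so it also centralizes $[V,z]$. Put $R=O_{2'}(C_G(z))$, which is non-trivial. Then $z$ is trivial on $[V,R]\ne0$. On $C_V(R)$, the Jordan blocks of $y$ have size at most $3$ and $(y-1)^2$ has rank $\delta$. Thus $\dim V>\dim C_V(R)\ge3\delta$. However, $C_K(z)$ is a maximal dihedral subgroup of $K$, so $K$ is generated by three involutions, all conjugate to $z$. Since $V=[V,K]$, we get $\dim V\le3\delta$, a contradiction.

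\medskip
\noindent{\bf Lemma 8:} \emph{Let $G=EP$ with $E\lhd G$, where $E/O_{p'}(E)$ is a central product of quasisimple groups of order divisible by $p$, permuted transitively by $P$. Let $R$ be the $p$-solvable radical of $E$, and $h=m+\varepsilon$ be the height of the simple factors of $E/R$. If $V$ is a $G$-module with $C_E(V)\le R$, then $V_{[h+1]}\ne0$.}

\medskip
\noindent{\bf Proof:} We first treat the case that $E$ is itself a central product of quasisimple groups $E_1,\dots,E_n$, by induction on $m$. Replace $V$ by a composition factor on which $E$ is non-trivial, and $G$ by the group it induces. Then $Z(E)$ is a $p'$-group, and $T=P\cap E$ is the direct product of the groups $T_i=P\cap E_i$. If $m=0$, Lemma 7 applies, so let $m>0$. For an orbit $\Delta$ of $P'$ on $\{1,\dots,n\}$, let $E_\Delta$ and $T_\Delta$ be the corresponding products.

We claim that for some $\Delta$, a $P'$-section of $[V,P]$ is isomorphic to an $E_\Delta P'$-module on which $E_\Delta$ is non-trivial. If $V|_E$ is not homogeneous, Lemma 2 shows that $[V,P]$ projects onto the sum of a $P'$-orbit of homogeneous components, and this sum will do. If $V|_E$ is homogeneous, take any $\Delta$ and put $T^*=\prod_{i\notin\Delta}T_i\ne1$. Then $[V,T^*]$ is a non-zero $E_\Delta P'$-submodule of $[V,P]$, on which $E_\Delta$ is non-trivial.

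As $E_\Delta$ is perfect, we may take the module of the claim to be irreducible; call it $M$. By Lemma 2, each element of $T_\Delta$ acts on $E_\Delta$ as some element of $[T,P]\le P'$ does. The two differ by an element of $O_p(E_\Delta P')$. So $P'$ maps onto a Sylow $p$-subgroup of the group induced on $M$. The height with respect to $P'$ is $h-1$, so induction gives $M_{[h]}(P')\ne0$. Hence $V_{[h+1]}\ne0$.

\medskip
Now take a counterexample to the lemma with $|G|+\dim V$ minimal. Clearly $h\ge1$. Put $N=O_{p'}(E)$ and $A=P^{(h)}$. If $E_0\lhd G$ lies in $E$ but not in $R$, then $E=E_0N$ and $E_0P$ is also a counterexample, so $E_0=E$. Thus $E$ is perfect, and $V$ is irreducible and faithful. A supplement to $N$ in $G$ may be conjugated to contain $P$, and is then a counterexample. So $N\le\Phi(G)$.

The case already treated, applied to $G/C_G(E/R)$, shows that $A$ is non-trivial on $E/R$. Therefore \emph{every normal subgroup of $G$ containing $A$ contains $E$.} If $E$ centralizes $N$, then $E$ is a central product of quasisimple groups, a contradiction. So $A$ does not centralize $N$, and $p=2$ by Lemma 4.

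Let $Q$ be minimal among the normal subgroups of $G$ in $N$ which $E$ does not centralize. As $N$ is nilpotent and $E$ is perfect, $Q$ is a $q$-group with $Q=[Q,E]$ and $[\Phi(Q),E]=1$. By Lemma 3, $A$ fixes each constituent $\theta$ of $V|_Q$, and hence so does $E$. Thus $(*)$ holds. The map $x\mapsto x^q$ is an $E$-invariant homomorphism $Q_\theta\to Z(Q_\theta)$, so it is trivial, and $Q_\theta$ is extraspecial of exponent $q$.

The automorphisms of $Q_\theta$ centralizing its centre form a split extension $W{:}{\rm Sp}(W)$, in which $Q$ induces $W$. Hence $Q$ has a proper supplement in $E$, and $Q_1=Q\cap\Phi(E)$ is proper in $Q$. The Abelian normal subgroup $Q/Q_1$ meets $\Phi(E/Q_1)$ trivially, so it is complemented in $E/Q_1$. Since $[G:E]$ is a power of $2$, it is complemented in $G/Q_1$ by Gasch\"utz's theorem. This contradicts $Q\le\Phi(G)$.

\section{Statement and Proof of Theorem A}

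\noindent{\bf Theorem A:} \emph{Let $G$ be a finite group with Sylow $p$-subgroup $P$, and suppose that $\ell(G)\ge k$.}

\emph{(i) If $O_p(G)=1$ and $V$ is a faithful $G$-module in characteristic $p$, then $V_{[k]}=[V,P,P',\dots,P^{(k-1)}]\ne0$.}

\emph{(ii) If $k\ge1$, then $P^{(k-1)}\ne1$. Thus $\ell(G)$ is at most the derived length of $P$.}

\medskip
\noindent{\bf Proof:} Extension of scalars shows that the field in (i) is immaterial. We use induction on $k$, for all groups at once. Statement (i) is trivial for $k=0$. Assume that it holds for all values up to $k$.

We first deduce (ii) for $k\ge1$. By Lemma 1, choose a chief factor $U$ of order divisible by $p$ with $\ell(G/I(U))\ge k-1$. Note that $O_p(G/C_G(U))=1$. If $U$ is Abelian, then $U_{[k-1]}\ne1$ by (i), and this section is covered by $P^{(k-1)}$. If $U$ is non-Abelian, then $\ell(G/C_G(U))\ge k$, and we apply (i) to a faithful module for $G/C_G(U)$. Either way, $P^{(k-1)}\ne1$.

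\medskip
We now prove (i) for $k+1$. Choose $U$ as in the last sentence of Lemma 1, with $\ell(G/I(U))\ge k$. If $U$ is Abelian, then $U_{[k]}\ne1$ by induction, and Lemma 6 completes the proof. So let $U$ be a product of $n$ non-Abelian simple groups. It suffices to find a factor $S$ of height at least $k$. For then we may apply Lemma 8 to $EP$, where $E/O_{p'}(G)$ is the product of the components of $G/O_{p'}(G)$ corresponding to the $P$-orbit of $S$.

We may suppose that $k\ge1$. Embed $X=G/I(U)$ in ${\rm Out}(S)\wr S_n$. Take a chief series of $X$ through the subgroups $X\cap\Gamma^n$, where $\Gamma$ runs over a chief series of ${\rm Out}(S)$. By Lemma 1, it has a factor $U_0$ of order divisible by $p$ with $\ell(X/I(U_0))\ge k-1$.

If $U_0$ lies above $X_0=X\cap{\rm Out}(S)^n$, then $\ell(X/X_0)\ge k$. By (ii), $P^{(k-1)}$ moves some factor $S$, which therefore has height at least $k$.

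Otherwise $U_0$ is a section of
$$M=(X\cap\Gamma^n)/(X\cap\Gamma_0^n)\le(\Gamma/\Gamma_0)^n,$$
for a chief factor $\Gamma/\Gamma_0$ of ${\rm Out}(S)$ of $p$-power order. By induction, $(U_0)_{[k-1]}\ne1$, so $M_{[k-1]}$ has a non-trivial coordinate, at the factor $S$ say. Hence some element of $P^{(k-1)}$ normalizes $S$ and induces a non-inner automorphism on it. Let $m$ be least such that $P^{(m)}$ normalizes $S$. If $m\ge k-1$, the height of $S$ is at least $k$.

Suppose that $m\le k-2$. Then $P^{(k-2)}$ normalizes $S$. Since $M_{[k-1]}=[M_{[k-2]},P^{(k-2)}]$, it acts non-trivially on that coordinate, so $|\Gamma/\Gamma_0|>p$. Thus $p=2$ and $S\cong{\rm P}\Omega_8^+(r)$ with $r$ odd. Here ${\rm Out}(S)$ has metabelian Sylow $2$-subgroups, so $P^{(m+2)}$ induces only inner automorphisms on $S$. Hence $m=k-2$, and $S$ has height $k$. This proves Theorem A.

\section{Statement and Proof of Theorem B, with some consequences}

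Let $L(G)$ be the largest $p$-length of a $p$-solvable subgroup of $G$. Following [11], let $\lambda(G)$ be the least number of non-$p$-solvable factors in a normal series whose factors are $p$-solvable or are direct products of non-Abelian simple groups.

\medskip
\noindent{\bf Theorem B:} \emph{For every finite group $G$, we have $\ell(G)\le L(G)+\lambda(G)$.}

\medskip
We need one more fact about simple groups.

\medskip
\noindent{\bf Lemma 9:} \emph{Let $S$ be a non-Abelian simple group. Then $S$ has a $p$-solvable subgroup $H$, not a $p$-group, whose conjugacy class is ${\rm Aut}(S)$-invariant, such that every $p$-element of $N_{{\rm Aut}(S)}(H)$ centralizing $H/O_p(H)$ is inner. The one exception is $p=2$ and $S\cong L_3(4)$. Here, for $H=3^2{:}Q_8$, each such element maps into $Z({\rm Out}(S))$, which has order $2$.}

\medskip
\noindent{\bf Proof:} If $p$ does not divide $|{\rm Out}(S)|$, any non-trivial Sylow subgroup for another prime will do. If $S$ is of Lie type in characteristic $s\ne p$, take a Sylow $s$-subgroup; no non-identity $p$-automorphism centralizes it.

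For the other alternating groups, the sporadic groups and ${}^2F_4(2)'$, we have $p=2$, and again take a Sylow $s$-subgroup. For $A_n$, let $s$ be an odd prime dividing $n(n-1)$. In the other cases, choose $s$ so that outer automorphisms move a class of elements of order $s$. By [4], we may take $5$ for $J_2$; $7$ for ${\rm McL}$; $11$ for $M_{12}$, $M_{22}$, ${\rm HS}$; $13$ for ${\rm Suz}$, ${\rm Fi}_{22}$, ${}^2F_4(2)'$; $17$ for ${\rm He}$; $19$ for $J_3$, ${\rm HN}$; $29$ for ${\rm Fi}_{24}'$; and $31$ for ${\rm O'N}$.

Let $S$ be of Lie type over $\mathbb F_r$ in characteristic $p$. A Borel subgroup will do unless a standard field or graph automorphism $\sigma$ of order $p$ centralizes the Cartan subgroup. Evaluating a root $\alpha$ on $h_\alpha(t)$ and on its image under $\sigma$ shows that $\sigma$ is not a field automorphism. So $S$ is untwisted and $\sigma$ moves the diagram. If it moves a node to a non-adjacent node, the same calculation gives $t^2=1$ for all $t\in\mathbb F_r^\times$, so $r=p\le3$. In that case, let $H$ be the parabolic subgroup belonging to the orbit of a moved end node under all diagram symmetries. It is solvable, and each non-trivial symmetry permutes the ${\rm SL}_2(r)$ factors of $H/O_p(H)$ non-trivially.

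In types $A_2$ and $B_2$, the calculation leaves only $L_3(2)\cong L_2(7)$, ${\rm Sp}_4(2)'\cong L_2(9)$ and $L_3(4)$. For the last of these, $N_{{\rm Aut}(S)}(H)\cong{\rm AGL}_2(3)\times C_2$, and the second factor maps onto $Z({\rm Out}(S))$.

\medskip
\noindent{\bf Proof of Theorem B:} Let $L^0(G)$ be the largest value of $\ell(X/O_p(X))$ for a $p$-solvable subgroup $X$. A minimal supplement to a normal subgroup meets it in a nilpotent group. So $p$-solvable subgroups of quotients lift to $p$-solvable subgroups, and neither $L$ nor $L^0$ increases on passing to a quotient. We prove by induction on $|G|$ both the theorem and the inequality
$$\ell(G)\le L^0(G)+\lambda(G)\quad\text{when }O_p(G)=1.$$
We may suppose that $p$ divides $|G|$. Choose $U$ as in the last sentence of Lemma 1.

Suppose that $U$ is Abelian, and put $\bar G=G/C_G(U)$. Choose $\bar X\le\bar G$ attaining $L^0(\bar G)$, and lift it to a $p$-solvable group $X$ containing $O_{p',p}(G)$. As $O_{p',p}(X)$ induces a $p$-group on $U$, we have $\ell(X)\ge1+L^0(\bar G)$. If $O_p(G)=1$, then $O_p(X)\cap O_{p',p}(G)=1$, and the same estimate holds for $X/O_p(X)$. Since $O_p(\bar G)=1$ and $\ell(G)=1+\ell(\bar G)$, both inequalities follow by induction.

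Suppose that $U=S_1\times\dots\times S_n$ is non-Abelian. Then $\lambda(G/I(U))<\lambda(G)$, so by induction it suffices to show that $L(G/I(U))\le L^0(G)$. For this we may assume that $C_G(U)=1$. Let $\bar X\le G/U$ be $p$-solvable. Choose corresponding subgroups $H_i\le S_i$ by Lemma 9, and put $H=\prod H_i$. Then $G=UN_G(H)$, so there is a $p$-solvable group $X$ with $H\le X\le N_G(H)$ and $XU/U=\bar X$.

We have $[O_p(X),H]\le O_p(H)$. As $H_i$ is not a $p$-group, $O_p(X)$ normalizes each $S_i$ and centralizes each $H_i/O_p(H_i)$. Apart from the exceptional case, it follows that $O_p(X)\le U$, and so $\ell(X/O_p(X))\ge\ell(\bar X)$.

In the exceptional case, $O_2(X)$ maps into $Z({\rm Out}(S_1))^n$. This is the permutation module for $X$ over $\mathbb F_2$, as is the section $Z(Q_8)^n$ of $H$, and $H\cap O_2(X)=1$. So each $2$-chief factor of $\bar X$ is $X$-isomorphic to one of $X/O_2(X)$. Lemma 1 gives the same inequality, and Theorem B is proved.

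\medskip
We now record what the two theorems give for the invariants in Problem 3.60. Let $P\ne1$ have derived length $d$, class $c$ and exponent $p^e$.

\medskip
\noindent{\bf Corollary C:} \emph{The group $G$ has a normal series whose factors are $p'$-groups, $p$-groups, or direct products of non-Abelian simple groups, with at most $\ell(G)\le d$ factors of each of the last two kinds. In particular, the generalized $p$-length of [5], which counts both kinds, is at most $2d$.}

\medskip
\noindent{\bf Proof:} Refine each step $O_{p'}\le F_p^*$ by inserting $O_{p',p}$, and apply Theorem A.

\medskip
\noindent{\bf Corollary D:} \emph{We have $\ell(G)\le2e$ if $p$ is not a Fermat prime, and $\ell(G)\le3e$ if it is. Also $c\ge2^{\ell(G)-1}$, and if $p$ is odd and not a Fermat prime, then $c\ge p^{\ell(G)/2-1}$.}

\medskip
\noindent{\bf Proof:} By [9] and [1], $L(G)\le e$, or $L(G)\le2e$ for Fermat primes. To bound $\lambda(G)$, factor out the $p$-solvable radical and let $K$ be the kernel of the action on the simple factors of the socle. Then $\lambda(K)\le1$. If a $p$-element has an orbit of length $p^j$ on these factors, its product with a suitable element of one factor has order divisible by $p^{j+1}$. So the Sylow $p$-subgroups of $G/K$ have smaller exponent, and $\lambda(G)\le e$ by induction. Theorem B now gives the first assertion.

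The second follows from Theorem A, since $c\ge2^{d-1}$. For odd $p$ we have $\lambda(G)\le L(G)$ by [11, Theorem 1.1], so $\ell(G)\le2L(G)$. If $p$ is not a Fermat prime, then $c\ge p^{L(G)-1}$ by [9], which gives the last assertion.

\medskip
The iterated wreath product of $d$ Frobenius groups with complement $C_p$, in their natural actions, has $\ell=d$. Its Sylow $p$-subgroups have derived length $d$ and class $p^{d-1}$. So Theorem A is best possible for every $p$, as is the bound for the class when $p=2$. For $p\ge5$, the iterated wreath product of $e$ copies of ${\rm Qd}(p)$ has $\ell=2e$ by Lemma 1, and has Sylow $p$-subgroups of exponent $p^e$. So the bound $2e$ is best possible for odd primes which are not Fermat primes. We have not determined the best bound in terms of $e$ for the other primes, or in terms of $c$ for odd $p$.

\begin{center}{\bf References}\end{center}

\noindent[1] Bryukhanova, E.G., \emph{The 2-length and 2-period of a finite solvable group}, Algebra and Logic {\bf 18} (1979) 5--20.

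\noindent[2] Bryukhanova, E.G., \emph{Connection between the 2-length and the derived length of a Sylow 2-subgroup of a finite solvable group}, Math. Notes {\bf 29} (1981) 85--90.

\noindent[3] Chermak, A., \emph{Quadratic pairs}, J. Algebra {\bf 277} (2004) 36--72.

\noindent[4] Conway, J.H., Curtis, R.T., Norton, S.P., Parker, R.A. \& Wilson, R.A., \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\noindent[5] Gonz\'alez-S\'anchez, J. \& Tent, J., \emph{A cohomological criterion for $p$-solvability}, arXiv:1606.02227.

\noindent[6] Gorenstein, D., \emph{Finite Groups}, Chelsea, 1980.

\noindent[7] Gorenstein, D., Lyons, R. \& Solomon, R., \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\noindent[8] Gross, F., \emph{Automorphisms which centralize a Sylow $p$-subgroup}, J. Algebra {\bf 77} (1982) 202--233.

\noindent[9] Hall, P. \& Higman, G., \emph{On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem}, Proc. London Math. Soc. (3) {\bf 6} (1956) 1--42.

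\noindent[10] Khukhro, E.I. \& Mazurov, V.D. (eds.), \emph{Unsolved Problems in Group Theory: The Kourovka Notebook}, No. 21, 2026, arXiv:1401.0300.

\noindent[11] Khukhro, E.I. \& Shumyatsky, P., \emph{Nonsoluble and non-$p$-soluble length of finite groups}, Israel J. Math. {\bf 207} (2015) 507--525.

\noindent[12] Li, J., \emph{On the $\pi$-length of finite $\pi$-soluble groups}, arXiv:2612.44526.

\noindent[13] Reshko, K.A. \& Kharlamova, V.I., \emph{The $p$-length of an arbitrary finite group}, Math. Notes {\bf 14} (1973) 799--803.

\noindent[14] Shemetkov, L.A., \emph{On the $p$-length of arbitrary finite groups}, Math. USSR Sbornik {\bf 1} (1968) 83--92.

\end{document}
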